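# Every subcritical operator has an optimal Hardy weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agmon asked for Hardy weights that are "as large as possible". Devyver, Fraas and Pinchover made this precise through the notion of an optimal Hardy weight. For quasilinear and for nonsymmetric operators, such weights have been known to exist only under additional hypotheses. We remove these hypotheses: every subcritical $p$-Schrödinger operator on a domain or on a graph, and every subcritical linear second-order elliptic operator, has a strictly positive optimal Hardy weight. We also determine the possible asymptotics. A weight is asymptotic to an optimal one if and only if its Hardy constant at infinity equals one. As an application we obtain optimal weights with sharp asymptotics for the $p$-Laplacian and the fractional $p$-Laplacian on $\mathbb Z^d$.

## 1. Introduction

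### 1.1 The problem

Let $1<p<\infty$ and $n\ge2$. All coefficients are real. We treat three settings.

**(I) Quasilinear operators.** $X\subset\mathbb R^n$ is any domain and
$$Q(\varphi)=\int_X\big(|\nabla\varphi|_A^p+V|\varphi|^p\big)\,dx,\qquad |\xi|_A^2=A\xi\cdot\xi .$$
The matrix $A$ is symmetric, positive definite and locally Hölder continuous, and $V\in L^q_{\rm loc}$ with $q>n$.

**(II) Graphs.** $X$ is a countably infinite connected graph with symmetric edge weights $b\ge0$ satisfying $b(x,x)=0$ and $\sum_yb(x,y)<\infty$. It need not be locally finite. For any $V:X\to\mathbb R$,
$$Q(\varphi)=\tfrac12\sum_{x,y}b(x,y)|\varphi(x)-\varphi(y)|^p+\sum_xV(x)|\varphi(x)|^p .$$
Here integrals are sums and compact sets are finite sets.

**(III) Linear operators, not necessarily symmetric.** $X\subset\mathbb R^n$ is any domain and
$$Qu=-\operatorname{div}(A\nabla u+u\mathbf b_1)+\mathbf b_2\cdot\nabla u+Vu .$$
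The matrix $A$ is symmetric, locally bounded and locally uniformly elliptic. We assume $\mathbf b_i\in L^q_{\rm loc}$ and $V\in L^{q/2}_{\rm loc}$ with $q>n$.

A *weight* is a function $0\le W\in L^\infty_{\rm loc}(X)$. We write $Q-W$ for the result of replacing $V$ by $V-W$. For an open set $O$, the statement "$Q\ge W$ in $O$" means:

- in (I) and (II), that $Q(\varphi)\ge\int W|\varphi|^p$ for all test functions compactly supported in $O$;
- in (III), that $(Q-W)u=0$ has a positive solution in $O$, or equivalently a positive supersolution.

If $Q\ge W$ in $X$, we write $Q\ge W$ and call $W$ a *Hardy weight*. An operator $Q\ge0$ is *subcritical* if it has a nonzero Hardy weight, and *critical* otherwise.

A critical operator has a positive solution $g$, unique up to scaling, called its *ground state*. Its *ground state measure* is $d\nu=g^p\,dx$ in (I) and (II). In (III) it is $d\nu=gg^*dx$, where $g^*$ is the ground state of the adjoint. The *Hardy constant at infinity* is
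$$\lambda_\infty(W)=\sup\{\lambda\ge0:\ Q\ge\lambda W\text{ in }X\setminus K\text{ for some compact }K\}.$$

Following [DFP, DP, KPP], a Hardy weight $W$ is **optimal** if:

1. $Q-W$ is critical;
2. $\int W\,d\nu=\infty$, where $\nu$ is the ground state measure of $Q-W$ (null-criticality);
3. $\lambda_\infty(W)=1$.

This is the precise form given in [DFP] to Agmon's question [Ag]. We ask whether every subcritical operator has an optimal weight, and how such weights can behave at infinity.

### 1.2 The best previous results

**Linear operators.** Devyver, Fraas and Pinchover [DFP] construct an optimal weight when there is a positive solution $u$ with $G/u\to0$ at infinity, where $G$ is the Green function. See also [PV]. Ancona [An] proved that such a $u$ exists for symmetric operators, and gave a nonsymmetric operator for which it does not.

**Quasilinear operators.** Devyver and Pinchover [DP] treat $V=0$. Versano [Ve] and Hou [Ho] allow potentials under conditions on a Green potential. Most recently, Das, Keller and Pinchover [DKP] pose the problem "Find a strictly positive optimal Hardy weight". They solve it when the functional with potential $(p/(p-1))^{p-1}V$ is subcritical and has a Green potential $G_f$, with integrable positive charge, such that
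$$G_f\to0\text{ at infinity},\qquad\int V^-G_f^{p-1}<\infty,\qquad\int VG_f^{p-1}\le0 .$$

**Graphs.** Keller, Pinchover and Pogorzelski [KPP] for $p=2$, and Fischer [F2] for general $p$, require a proper supersolution of bounded oscillation. The result of [DKP] also has a discrete version.

For $p=2$, Hake, Keller and Pogorzelski treat fractional Laplacians in [HKP1, HKP2]. In [HKP3] they treat all transient graphs with $V=0$ and give a criterion for Schrödinger operators. For $p\ne2$, the first examples that are not locally finite are the fractional $p$-Laplacians on $\mathbb Z$, due to Fischer and Nietschmann [FN].

### 1.3 New results

Let $C_0(X)$ be the Banach space of continuous functions tending to $0$ at infinity, in the sense of the one-point compactification.

**Theorem 1.** *Let $Q$ be subcritical, in any of the settings (I)–(III).*

*(a) $Q$ has a continuous, strictly positive optimal Hardy weight. Moreover, every weight $U$ for which $Q-U$ is subcritical lies strictly below an optimal weight.*

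*(b) Let $W_0$ be any weight. There is an optimal Hardy weight $e^fW_0$ with $f\in C_0(X)$ if and only if $\lambda_\infty(W_0)=1$.*

*(c) If $\lambda_\infty(W_0)=1$, then*
$$\mathcal H=\{f\in C_0(X):\ Q\ge e^fW_0\}$$
*is nonempty and closed, and $e^fW_0$ is optimal for all $f$ in a dense $G_\delta$ subset of $\mathcal H$.*

Subcriticality is necessary for a nonzero Hardy weight to exist, so (a) settles the existence problem in these settings. Unconditional existence is new for $p\ne2$, both on domains and on graphs, and for nonsymmetric operators. To my knowledge (b) and (c) are new even for the Laplacian.

**Theorem 2.** *Let $X=\mathbb Z^d$, $V=0$ and $b(x,y)=k(x-y)$. In each case below there is a strictly positive optimal Hardy weight $W$ with $W(x)/w(x)\to1$ as $|x|\to\infty$.*

*(i) $k(z)=1_{|z|=1}$, $1<p<d$, $p'=p/(p-1)$, and*
$$w(x)=\Big(\frac{d-p}{p}\Big)^p\Big(\sum_i|x_i|^{p'}\Big)^{-(p-1)} .$$

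*(ii) $0<s<1$, $sp<d$, $k$ is even and positive off $0$, $k(z)|z|^{d+sp}\to1$ as $|z|\to\infty$, and*
$$w(x)=\frac{H}{|x|^{sp}},\qquad H=\int_{|y|<1}\frac{\big(|y|^{-(d-sp)/p}-1\big)^p}{|e_1-y|^{d+sp}}\,dy .$$

For $p=2$, part (i) is in [KPP], and part (ii) for the kernel of $\Delta^s$ is in [HKP1]. Fractional $p$-Laplacians with $d=1$ are treated in [FN]. Theorem 2 covers all $p$ and $d$ in the stated ranges. Our method gives no closed formula for $W$ and no rate of convergence.

### 1.4 The idea

The paper [HKP1] finds its optimal weight as a *threshold*. It studies a family of Hardy weights $w_\alpha$ that are critical for $\alpha<\alpha_0$ and subcritical for $\alpha>\alpha_0$. The limit $W=w_{\alpha_0}$ inherits a null sequence from its critical neighbours $W'$ through the identity
$$(Q-W)(\varphi)=(Q-W')(\varphi)+\int(W'-W)|\varphi|^2,$$
while the mass of their ground states diverges.

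That family is built from Riesz kernels, which are unavailable here. We replace it by the space $\mathcal H$, in which *every* point is a threshold: both the critical and the subcritical weights are dense. Critical neighbours force criticality, and subcritical neighbours force large mass. Baire's theorem gives both at once. This use of category is modelled on Simon's Wonderland theorem [Si].

## 2. Standard facts and two lemmas

Fix an increasing exhaustion of $X$ by nonempty compact sets $K_k$. In (I) and (III) take $K_k=\overline{\Omega_k}$, with smooth domains $\Omega_k\Subset\Omega_{k+1}$. Fix $\eta_k\in C_c(X)$ with $0\le\eta_k\le1$ and $\eta_k=1$ on $K_k$.

We use the following basic facts of criticality theory. See [PP] for (I), [F1, F2] for (II), and [Pi, DFP] for (III).

- **(F1)** The set of Hardy weights is convex and closed under convergence in $L^\infty_{\rm loc}$. Every weight below a Hardy weight is a Hardy weight.
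- **(F2)** If $Q$ is subcritical and $\chi\ne0$ is a compactly supported weight, then $Q-t\chi$ is critical for some $t>0$. In particular $Q\ge t\chi$.

The next two lemmas are proved in Sections 4 and 5.

**Lemma A (decoupling).** *There is $c\in(0,1)$, depending only on $p$, with the following property. Let $Q$ be subcritical and $K$ compact. Let $U_k$ be weights such that $U_k=0$ on $K_k$ and $Q\ge U_k$ in $X\setminus K$. Then $Q-cU_k$ is subcritical in $X$ for all large $k$.*

**Lemma B (mass).** *Let $Q$ be subcritical, and let $W$ be a weight such that $Q-W$ is critical, with ground state measure $\nu$. Then $\int U\,d\nu\le\int W\,d\nu$ for every Hardy weight $U$ of $Q$.*

Because $c$ does not depend on the potential, Lemma A can be iterated.

## 3. Proof of Theorem 1

For $f\in C_0(X)$ we have $\lambda_\infty(e^fW_0)=\lambda_\infty(W_0)$. This proves necessity in (b).

In Steps 1–3 assume $\lambda_\infty(W_0)=1$, and write $W_f=e^fW_0$. By (F1), $\mathcal H$ is closed, so it is a complete metric space.

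**Step 1: $\mathcal H$ is nonempty.** Apply Lemma A to $U_k=\frac12(1-\eta_k)W_0$, and then apply (F2). For some $k$ and some $\varepsilon>0$ we get
$$Q\ge\tfrac c2(1-\eta_k)W_0+\varepsilon\eta_kW_0 .$$
Hence $Q-a_0W_0$ is subcritical for $a_0=\frac12\min(c/2,\varepsilon)$. Define $a_{j+1}=a_j+\frac c2(1-a_j)$, so that $a_j\uparrow1$.

We construct continuous functions $\theta_j$ such that $a_0\le\theta_j\le a_j$, $\theta_j=a_j$ outside a compact set, and $Q-\theta_jW_0$ is subcritical. Start with $\theta_0=a_0$.

Suppose $\theta_j$ is given. Since $a_j+\frac12(1-a_j)<1$, we have $Q-\theta_jW_0\ge\frac12(1-a_j)W_0$ outside a compact set. Apply Lemma A to $Q-\theta_jW_0$ and $U_k=\frac12(1-a_j)(1-\eta_k)W_0$. For large $k$, the function
$$\theta_{j+1}=\theta_j+(a_{j+1}-a_j)(1-\eta_k)$$
has the required properties.

The $\theta_j$ increase uniformly to a continuous function $\theta$ with $a_0\le\theta\le1$ and $\theta\to1$ at infinity. By (F1), $\log\theta\in\mathcal H$.

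**Step 2: every point of $\mathcal H$ is a threshold.** Let $f\in\mathcal H$ and $\delta>0$.

For large $k$, the weight $W_f-W_{f-\delta\eta_k}$ is nonzero, so $Q-W_{f-\delta\eta_k}$ is subcritical.

Since $\lambda_\infty(W_f)=1$, the weight $e^\delta W_f$ is not a Hardy weight. By (F1), $f+\delta\eta_k\notin\mathcal H$ for some $k$. Let $t\in[0,\delta)$ be maximal with $f+t\eta_k\in\mathcal H$. Then $Q-W_{f+t\eta_k}$ is critical, since otherwise (F2) would allow a larger $t$.

Thus the $f$ with $Q-W_f$ subcritical, and the $f$ with $Q-W_f$ critical, are both dense in $\mathcal H$.

**Step 3: a generic point is optimal.** Let $\rho=1_{K_1}$. For $m\in\mathbb N$ put
$$\mathcal A_m=\{f\in\mathcal H:\ W_f+\rho/m\text{ is not a Hardy weight}\},$$
$$\mathcal B_m=\{f\in\mathcal H:\ Q\ge(1-\varepsilon)W_f+t\rho\ \text{ for some }\varepsilon\in(0,1)\text{ and }t>m\varepsilon\}.$$

The set $\mathcal A_m$ is open in $\mathcal H$ by (F1). It contains every $f$ with $Q-W_f$ critical, so it is dense.

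To see that $\mathcal B_m$ is open, let $(\varepsilon,t)$ be admissible for $f$, and let $\|f'-f\|_\infty<\delta$. Define $\varepsilon'$ by $1-\varepsilon'=(1-\varepsilon)e^{-\delta}$. Then $(1-\varepsilon')W_{f'}\le(1-\varepsilon)W_f$, and $t>m\varepsilon'$ if $\delta$ is small.

If $Q-W_f$ is subcritical, then $Q\ge W_f+t\rho$ for some $t>0$. Any sufficiently small $\varepsilon$ then shows $f\in\mathcal B_m$. So $\mathcal B_m$ is dense.

By Baire's theorem, $\bigcap_m(\mathcal A_m\cap\mathcal B_m)$ is a dense $G_\delta$. Let $f$ belong to it. By (F2), $Q-W_f$ is critical. Let $\nu$ be its ground state measure, and suppose $M=\int W_f\,d\nu<\infty$. With $(\varepsilon,t)$ as in $\mathcal B_m$, Lemma B gives
$$(1-\varepsilon)M+t\,\nu(K_1)\le M .$$
Hence $M\ge m\,\nu(K_1)$ for every $m$. This is impossible, because $\nu(K_1)>0$. So $W_f$ is optimal, which proves (b) and (c).

**Step 4: there is a continuous $W_0>0$ with $\lambda_\infty(W_0)=1$.** By (F2), choose weights $U_k\in C_c(X\setminus K_k)$ with $Q-U_k$ critical. For each compact $K$,
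$$Q\ge c^{-1}U_k\text{ in }X\setminus K\quad\text{holds for only finitely many }k.\tag{1}$$
Otherwise Lemma A, applied to a subsequence, would make some $Q-U_k$ subcritical.

Choose $k_1<k_2<\cdots$ such that each $Q_j=Q-c\sum_{i\le j}U_{k_i}$ is subcritical. Lemma A allows this inductively, because outside a compact set $Q_j$ coincides with $Q$, and $Q\ge U_k$.

The locally finite sum $W_1=c\sum_iU_{k_i}$ is a continuous Hardy weight by (F1). By (1), $\lambda_\infty(W_1)\le c^{-2}$.

Choose $\varepsilon_k\in(0,1)$ with $Q\ge\varepsilon_k\eta_k$. Then $W_2=\sum_{k\ge1}2^{-k}\varepsilon_k\eta_k$ is a continuous, strictly positive Hardy weight. So is $W_3=\frac12(W_1+W_2)$, and $1\le\lambda_\infty(W_3)\le2c^{-2}$. Take $W_0=\lambda_\infty(W_3)W_3$.

**Step 5: proof of (a).** Step 4 and (b) give the first assertion.

If $Q-U$ is subcritical, let $W'>0$ be optimal for $Q-U$, and put $W=U+W'$. Then $Q-W$ is critical and $\int W\,d\nu\ge\int W'\,d\nu=\infty$. If $Q\ge\lambda W$ outside a compact set with $\lambda>1$, then $Q-U\ge\lambda W'$ there, a contradiction. So $W$ is optimal for $Q$. ∎

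## 4. The lemmas in settings (I) and (II)

Let $\mathcal T$ be the set of nonnegative functions in $W^{1,p}\cap C_c(X)$ in (I), and the set of nonnegative finitely supported functions in (II). By density and the inequality $Q(|\varphi|)\le Q(\varphi)$, Hardy inequalities may equivalently be tested on $\mathcal T$.

### 4.1 Two quoted results

Let $Q_0$ be critical with ground state $g$, which is positive and continuous. Put $E(\psi)=Q_0(g\psi)$ for $\psi\in\mathcal T$.

**(F3) Null sequences** ([PP], [F1, F2]; restated in [DKP, FN]). There are $\psi_j\in\mathcal T$ with $\psi_j\to1$ almost everywhere and $E(\psi_j)\to0$.

**(F4) Simplified energy** ([PTT, Lemma 2.2], [PR, Lemma 3.4], [F1, Theorem 3.1]). With two-sided constants depending only on $p$,
$$E(\psi)\asymp\int\Phi(D\psi,M\psi)\,d\mu,\qquad\Phi(\xi,m)=\xi^2(\alpha\xi+\beta m)^{p-2},$$
where $\Phi(0,m)=0$ and the symbols are as follows.

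| | (I), at a point of $X$ | (II), at an edge $(x,y)$ |
|---|---|---|
| $\mu$ | $g^2dx$ | $b(x,y)g(x)g(y)$ |
| $\alpha$ | $g$ | $\sqrt{g(x)g(y)}$ |
| $\beta$ | $\lvert\nabla g\rvert_A$ | $\lvert g(x)-g(y)\rvert$ |
| $D\psi$ | $\lvert\nabla\psi\rvert_A$ | $\lvert\psi(x)-\psi(y)\rvert$ |
| $M\psi$ | $\psi$ | $\max(\psi(x),\psi(y))$ |

In [F1] the mean is used in place of the maximum, which affects only the constants. The function $\Phi$ increases in $\xi$. It is nondecreasing in $m$ if $p\ge2$, and nonincreasing in $m$ if $p<2$.

### 4.2 Truncation

Let $\tau_0(t)=\min(1,(2-t)_+)$. For $t\ge0$ and $T>0$ define
$$F(t)=t\,\tau_0(t)^2,\qquad F_T(t)=t\,\big(1-\tau_0(t/T)\big)^2 .$$
Then $F(1)=1$, $0\le F\le2$, and $F=0$ on $[2,\infty)$. Also $0\le F_T(t)\le t$, with $F_T(t)=0$ for $t\le T$ and $F_T(t)=t$ for $t\ge2T$.

**Lemma 3.** *There is $C_p\ge1$, depending only on $p$, such that for $\psi,\psi'\in\mathcal T$,*
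$$E(F\circ\psi)\le C_pE(\psi),\qquad E(F_T\circ\psi)\le C_pE(\psi),$$
$$E(\max(\psi,\psi'))\le C_p\big(E(\psi)+E(\psi')\big).$$

*Proof.* We compare the integrands in (F4).

In (I), the integrand of $\zeta=\max(\psi,\psi')$ equals almost everywhere that of $\psi$ or that of $\psi'$. On an edge, suppose the largest of the four values is taken by $\psi$. Then $M\zeta=M\psi$ and $D\zeta\le D\psi$. This proves the last inequality.

Both $F$ and $F_T$ have the form $t\tau(t)^2$, where $0\le\tau\le1$ and
$$|\tau(r)-\tau(t)|\le2(r-t)/r\qquad(r>t\ge0).$$
Write $\xi,m$ for $D\psi,M\psi$, and $\xi',m'$ for the same quantities of $\psi\,\tau(\psi)^2$. In (I) put $\sigma=\tau(\psi)$. On an edge where $\psi$ takes the values $r>t$, put $\sigma=\max(\tau(r),\tau(t))$. Edges with equal values contribute nothing. In both settings,
$$\xi'\le5\sigma\xi,\qquad m'\le m .$$
For $p\ge2$ this gives $\Phi(\xi',m')\le5^p\Phi(\xi,m)$.

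Let $p<2$. We may assume $\sigma>0$. In (I), and on edges with $t\ge r/2$, we have $m'\ge\sigma^2m/2$. Hence
$$\Phi(\xi',m')\le\Phi(5\sigma\xi,\sigma^2m/2)\le25\sigma^2(\sigma^2/2)^{p-2}\Phi(\xi,m)\le50\,\Phi(\xi,m).$$
On edges with $t<r/2$, we have $\xi'\le m'\le m$ and $m/2\le\xi\le m$. Hence
$$\Phi(\xi',m')\le\Phi(\xi',\xi')\le m^p(\alpha+\beta)^{p-2}\le4\,\Phi(\xi,m).\qquad∎$$

### 4.3 Proof of Lemma B

We may assume $\int Wg^p<\infty$. Take $Q_0=Q-W$ and $\varphi_j=gF(\psi_j)$, with $\psi_j$ from (F3). Then $0\le\varphi_j\le2g$ and $\varphi_j\to g$ almost everywhere. By Lemma 3, $Q_0(\varphi_j)\to0$. Now
$$\int U\varphi_j^p\le Q(\varphi_j)=Q_0(\varphi_j)+\int W\varphi_j^p .$$
Apply Fatou's lemma on the left and dominated convergence on the right. ∎

### 4.4 Cutting off a compact set

**Lemma 4.** *Let $Q$ be subcritical and $K$ compact.*

*(i) There are a compact $K'\supset K$ and a constant $C$ with the following property. For each $\varphi\in\mathcal T$ there is $\tilde\varphi\in\mathcal T$, supported in $X\setminus K$ and equal to $\varphi$ outside $K'$, such that*
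$$Q(\tilde\varphi)\le2Q(\varphi)+C\int_{K'}\varphi^p .$$

*(ii) The set $\{\varphi\in\mathcal T:Q(\varphi)\le1\}$ is precompact in $L^p(K)$.*

*Proof in (I).* Take $\eta\in C_c^\infty(X)$ with $0\le\eta\le1$ and $\eta=1$ on a smooth domain containing $K$. Put $K'=\operatorname{supp}\eta$ and $\tilde\varphi=(1-\eta^p)\varphi$. Where $\eta>0$,
$$\nabla\tilde\varphi=(1-\eta^p)\nabla\varphi+\eta^p\,(-p\varphi\nabla\eta/\eta).$$
Convexity therefore gives, almost everywhere,
$$|\nabla\tilde\varphi|_A^p\le(1-\eta^p)|\nabla\varphi|_A^p+p^p|\nabla\eta|_A^p\varphi^p .$$
Also $0\le\varphi^p-\tilde\varphi^p\le p(\eta\varphi)^p$. Since $q>n$, the Hölder and Sobolev interpolation inequalities applied to $\eta\varphi$ give
$$p\int|V|(\eta\varphi)^p\le\tfrac12\int\eta^p|\nabla\varphi|_A^p+C\int_{K'}\varphi^p .$$
Altogether,
$$Q(\tilde\varphi)+\tfrac12\int\eta^p|\nabla\varphi|_A^p\le Q(\varphi)+C\int_{K'}\varphi^p .$$
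This proves (i). Since $Q(\tilde\varphi)\ge0$, it also gives (ii), by (F2) and Rellich's theorem.

*Proof in (II).* Part (ii) follows from (F2). For (i), let $\varepsilon>0$ and $R=1+2/\varepsilon$. For all $a,t\ge0$,
$$a^p-|a-t|^p\le\varepsilon\big(|a-t|^p-|a-Rt|^p\big)+C_\varepsilon t^p .\tag{2}$$
By homogeneity it suffices to check $t=1$. The left side minus the first term on the right is then continuous in $a$, and equals $(-p+o(1))a^{p-1}$ as $a\to\infty$. So it is bounded above.

Fix a vertex $x$ and put $t=\varphi(x)$. Let $e(r)$ be the value of $Q$ after $\varphi(x)$ is replaced by $r$. Multiply (2), with $a=\varphi(y)$, by $b(x,y)$ and sum over $y$. Since $e(Rt)\ge0$, we get
$$e(0)-e(t)\le\varepsilon\big(e(t)-e(Rt)\big)+C_{x,\varepsilon}t^p\le\varepsilon\,e(t)+C_{x,\varepsilon}t^p .$$
Apply this at the vertices of $K$ in turn, with $(1+\varepsilon)^{|K|}\le2$. This proves (i) with $K'=K$ and $\tilde\varphi=\varphi1_{X\setminus K}$. ∎

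### 4.5 Proof of Lemma A

Enlarge $K$ to contain $K_1$, and take $K'$ and $C$ from Lemma 4. As soon as $K_k\supset K'$,
$$\int U_k\varphi^p=\int U_k\tilde\varphi^p\le2Q(\varphi)+C\int_{K'}\varphi^p\qquad(\varphi\in\mathcal T).\tag{3}$$
By (F2), choose $\kappa>0$ such that $Q_0=Q-\kappa1_{K'}$ is critical. Let $g$, $E$ and $\psi_j$ be as in Section 4.1.

**Claim: $\int U_kg^p\to0$.** This is a uniform version of the integrability theorem of Kovařík and Pinchover [KP].

Put $\zeta_{j,l}=F(\max(3\psi_j,\psi_l))$. Then
$$0\le\zeta_{j,l}\le2\cdot1_{\{\psi_j<2/3\}},\qquad E(\zeta_{j,l})\le C_p^2\big(3^pE(\psi_j)+E(\psi_l)\big).$$
Outside $\operatorname{supp}\psi_j$, we have $\zeta_{j,l}\to1$ almost everywhere as $l\to\infty$.

Let $K_k\supset K'\cup\operatorname{supp}\psi_j$. Insert $g\zeta_{j,l}$ in (3) and let $l\to\infty$. By Fatou's lemma,
$$\int U_kg^p\le2\cdot3^pC_p^2\,E(\psi_j)+2^p(2\kappa+C)\int_{K'\cap\{\psi_j<2/3\}}g^p .$$
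The right side does not depend on $k$, and it tends to $0$ as $j\to\infty$. This proves the claim.

Now let $\varphi\in\mathcal T$ with $Q(\varphi)=1$, and put $\varphi_T=gF_T(\varphi/g)$. By Lemma 3 and $\varphi_T\le\varphi$,
$$Q(\varphi_T)\le C_pQ_0(\varphi)+\kappa\int_{K'}\varphi^p\le C_p .$$
Since $\varphi^p\le\varphi_T^p+(2Tg)^p$, inequality (3) applied to $\varphi_T$ gives
$$\int U_k\varphi^p\le2C_p+C\int_{K'\cap\{\varphi>Tg\}}\varphi^p+(2T)^p\int U_kg^p .$$

By Lemma 4(ii), the functions $\varphi^p$ with $Q(\varphi)=1$ are uniformly integrable on $K'$. Also $\min_{K'}g>0$. So we can fix $T$, independently of $\varphi$, such that the middle term is at most $\frac12$. By the claim, the last term is at most $\frac12$ for large $k$.

Thus $Q\ge U_k/(2C_p+1)$ for large $k$. For $c\le1/(4C_p+2)$ we obtain $(Q-cU_k)(\varphi)\ge\frac12Q(\varphi)$ for all $\varphi$. So $Q-cU_k$ is subcritical. ∎

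## 5. The lemmas in setting (III)

We use standard linear theory [Pi, DFP]. This includes Harnack's inequality, the maximum principle on relatively compact subdomains, and the fact that minima and Poisson modifications of supersolutions are supersolutions. We also use the following.

- A subcritical $Q$ has a minimal Green operator $G$, the increasing limit of the Dirichlet Green operators $G_{\Omega_k}$. Its transpose $G^*$ is the Green operator of the adjoint.
- If $y>0$ and $Qy\ge h$ for a weight $h$, then $Gh\le y$ and $Q(Gh)=h$.
- The adjoint of a critical operator is critical. Every positive supersolution of a critical operator is a multiple of its ground state.

Suppose $Q$ is subcritical and $Q-W$ is critical. Then
$$g=G(Wg),\qquad g^*=G^*(Wg^*).\tag{4}$$
Indeed, $v=G(Wg)$ satisfies $0<v\le g$ and $Qv=Wg\ge Wv$. So $v$ is a multiple of $g$, and $Qv=Wg$ forces $v=g$. The adjoint is treated in the same way.

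We also need the chain rule behind the supersolution construction of [DFP]. Let $\Theta(u,v)$ be smooth, concave, $1$-homogeneous and increasing in both variables. If $u,v$ are positive and continuous with $Qu\ge h_1$ and $Qv\ge h_2$, then
$$Q\,\Theta(u,v)\ge\Theta_uh_1+\Theta_vh_2 .\tag{5}$$
To check this, test the two inequalities with $\Theta_u\phi$ and $\Theta_v\phi$, where $\phi\ge0$, and add. The extra terms containing $\mathbf b_1$ cancel because $u\nabla\Theta_u+v\nabla\Theta_v=0$. Those containing $A$ have the required sign by concavity.

### 5.1 Proof of Lemma B

Assume $\int W\,d\nu<\infty$. Let $u>0$ solve $Qu=Uu$, and put $t=u/g$. For $0<\theta<1$, the function $J(t)=t^\theta/(1+t^\theta)$ is increasing and concave, and $0\le tJ'\le J\le1$. By (5), $y=gJ(t)$ satisfies
$$Qy\ge h:=\big(U\,tJ'(t)+W\,(J(t)-tJ'(t))\big)g\ge0 .$$
By (4) and Tonelli's theorem,
$$\int g^*h=\int Wg^*\,Gh\le\int Wg^*y=\int WJ(t)\,d\nu<\infty .$$
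Subtracting the finite integral $\int W(J-tJ')\,d\nu$ gives
$$\int U\,tJ'(t)\,d\nu\le\int W\,tJ'(t)\,d\nu .$$
The function $4tJ'(t)/\theta=4t^\theta/(1+t^\theta)^2$ is at most $1$ and tends to $1$ as $\theta\to0$. Fatou's lemma finishes the proof. ∎

### 5.2 Proof of Lemma A

Enlarge $K$ to contain $K_1$, and fix $l$ with $K\subset\Omega_l$. Choose $\kappa>0$ such that $Q-\kappa1_{K_1}$ is critical, with ground state $g$. For $k>l$ let
$$u_k=g-G_{\Omega_k}(\kappa1_{K_1}g)$$
be the Poisson modification of $g$ in $\Omega_k$. It is a positive continuous supersolution of $Q$, and it equals $g$ outside $\Omega_k$. By (4) and Dini's theorem, $u_k\downarrow0$ locally uniformly.

*An exterior supersolution.* Let $z_k>0$ solve $Qz_k=U_kz_k$ in $X\setminus K$. Every component of $X\setminus K$ that meets $X\setminus\Omega_l$ also meets $\partial\Omega_l$, so there are finitely many such components. On each of them, normalise $z_k$ so that the minimum of $z_k/g$ over its part of $\partial\Omega_l$ is $1$.

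The maximum principle gives $z_k\ge g-u_j$ in $\Omega_j\setminus\Omega_l$. Letting $j\to\infty$ gives $z_k\ge g$ outside $\Omega_l$.

Put $y_k=\sqrt{z_ku_k}$. By (5), $Qy_k\ge\frac12U_ky_k$ in $X\setminus K$. Outside $\Omega_k$ we have $y_k\ge g$, and inside $\Omega_k$ we have $U_k=0$. Therefore
$$Q(g+y_k)\ge\tfrac14U_k(g+y_k)\quad\text{in }X\setminus K .$$

*Gluing.* Fix $m>l$ with $u_m<g/2$ on $K_l$. The supersolution $v=g/2+u_m$ satisfies $v<g$ on $K_l$ and $v=\frac32g$ on $\partial\Omega_m$.

On any fixed compact set, $U_k$ vanishes for large $k$. So Harnack's inequality bounds $z_k$ on $\partial\Omega_m$, uniformly for large $k$. Hence $y_k<g/2$ on $\partial\Omega_m$ for large $k>m$. Define
$$v_k=\begin{cases}v&\text{on }K_l,\\ \min(v,\,g+y_k)&\text{on }\Omega_m\setminus K_l,\\ g+y_k&\text{on }X\setminus\Omega_m.\end{cases}$$
Then $v_k=v$ near $\partial\Omega_l$ and $v_k=g+y_k$ near $\partial\Omega_m$. Since $U_k=0$ on $\Omega_m$, the function $v_k$ is a positive supersolution of $Q-\frac14U_k$ in $X$.

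By convexity, $Q\ge\frac18U_k+\frac\kappa21_{K_1}$. So the lemma holds with any $c\le\frac18$. ∎

## 6. Proof of Theorem 2

Regard $w$ as a weight on $\mathbb Z^d$, with value $1$ at the origin. By Theorem 1(b), it suffices to show that $Q$ is subcritical and that $\lambda_\infty(w)=1$.

**The continuum inequalities.** In cases (i) and (ii) respectively, put $\gamma=p$ and $\gamma=sp$, and
$$\mathcal E(u)=\sum_i\int|\partial_iu|^p,\qquad\mathcal E(u)=\frac12\iint\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dx\,dy .$$
For compactly supported Lipschitz functions $u$,
$$\mathcal E(u)\ge\int_{\mathbb R^d}w|u|^p,\tag{6}$$
and the constant is sharp on $C_c^\infty(\mathbb R^d\setminus\{0\})$.

In case (ii) this is the theorem of Frank and Seiringer [FS, Theorem 1.1]. The origin may be removed because $sp<d$.

In case (i) it is the standard anisotropic Hardy inequality. With $r=|x|_{p'}$, it follows from $\operatorname{div}(x/r^p)=(d-p)/r^p$, the bound $|x\cdot\nabla u|\le r|\nabla u|_p$, and Hölder's inequality. Since $|\nabla r|_p=1$, functions of $r$ reduce sharpness to the one-dimensional Hardy inequality.

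**Extension from the lattice.** Let $\varphi$ be finitely supported. Let $\bar\varphi$ equal $\varphi(x)$ on the unit cube centred at $x$. We claim that for each $\varepsilon>0$ there is a compactly supported Lipschitz function $u$ with
$$\mathcal E(u)\le(1+\varepsilon)Q(\varphi),\qquad\|u-\bar\varphi\|_p^p\le C_\varepsilon Q(\varphi),\tag{7}$$
where $C_\varepsilon$ does not depend on $\varphi$.

Put $\omega(h)=\|\bar\varphi(\cdot+h)-\bar\varphi\|_p$ and $\Lambda(h)=\prod_i(1-|h_i|)_+$. The function $\omega$ is subadditive, and
$$Q(\varphi)=\tfrac12\sum_{z\in\mathbb Z^d}k(z)\omega(z)^p,\qquad\omega(h)^p=\sum_{z\in\mathbb Z^d}\Lambda(h-z)\omega(z)^p .$$
For $N\in\mathbb N$ let $u=\bar\varphi*N^{-d}1_{[-N/2,N/2]^d}$. Minkowski's inequality gives
$$\|u-\bar\varphi\|_p^p\le C_NQ(\varphi),\qquad\|u(\cdot+h)-u\|_p\le\omega(h),\qquad\|\partial_iu\|_p\le\frac{\omega(Ne_i)}N .$$
In case (i), the choice $N=1$ proves (7).

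In case (ii), choose $L$ so large that
$$\int_{|h|>L}\Lambda(h-z)|h|^{-d-sp}\,dh\le(1+\varepsilon/2)\,k(z)\quad\text{for all }z\in\mathbb Z^d .$$
Then the increments with $|h|>L$ contribute at most $(1+\varepsilon/2)Q(\varphi)$ to $\mathcal E(u)$.

Next average $\omega(Ne_i)^p\le2^p\big(\omega(z)^p+\omega(Ne_i-z)^p\big)$ over the lattice points with $|z|\le N$. This gives
$$\omega(Ne_i)^p\le CN^{-d}\sum_{|z|\le2N}\omega(z)^p\le C'N^{sp}Q(\varphi).$$
By the gradient bound, the increments with $|h|\le L$ contribute at most $C(L/N)^{(1-s)p}Q(\varphi)$. Taking $N$ large proves (7).

**Subcriticality.** The function $w$ is bounded below by a positive constant on the unit cube around $0$. So (6) and (7) give $|\varphi(0)|^p\le CQ(\varphi)$.

**The bound $\lambda_\infty(w)\ge1$.** Let $\varphi$ be supported in $\{|x|>R\}$. As $R\to\infty$, the function $w$ varies by a factor $1+o(1)$ on each cube meeting the support, and $w\le CR^{-\gamma}$ there. By (6), (7) and the triangle inequality,
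$$\Big(\sum w|\varphi|^p\Big)^{1/p}\le(1+o(1))\Big((1+\varepsilon)^{1/p}+C'_\varepsilon R^{-\gamma/p}\Big)Q(\varphi)^{1/p}.$$
Let $R\to\infty$ and then $\varepsilon\to0$.

**The bound $\lambda_\infty(w)\le1$.** For $u\in C_c^\infty(\mathbb R^d\setminus\{0\})$ put $\varphi_N(x)=u(x/N)$. The supports of the $\varphi_N$ leave every finite set. Convergence of Riemann sums gives
$$N^{\gamma-d}Q(\varphi_N)\to\mathcal E(u),\qquad N^{\gamma-d}\sum w|\varphi_N|^p\to\int w|u|^p .$$
In case (ii), the first limit also uses the bound $\omega(z)^p\le CN^d\min(1,|z|/N)^p$ for $\varphi_N$. It shows that increments with $|z|<\delta N$ or $|z|>N/\delta$ contribute $O(\delta^{(1-s)p}+\delta^{sp})$, uniformly in $N$. Sharpness of (6) now gives $\lambda_\infty(w)\le1$. ∎

**Corollary 5.** *Let $V=0$, and let $b$ be any symmetric edge weight on $\mathbb Z^d$ with $C^{-1}k(x-y)\le b(x,y)\le Ck(x-y)$, where $k$ is as in Theorem 2. Then there are $\lambda\in(0,\infty)$ and an optimal Hardy weight $W$ with $|x|^\gamma W(x)\to\lambda$.*

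*Proof.* By comparison with the energy just treated, $\lambda=\lambda_\infty((1+|x|)^{-\gamma})$ is positive and finite. Apply Theorem 1(b) to $\lambda(1+|x|)^{-\gamma}$. ∎

For $p=2$ and uniformly elliptic conductances, Keller and Lemm [KL] proved inverse-square behaviour of the weight of [KPP] in an averaged sense. Corollary 5 shows that some optimal weight has this behaviour pointwise, for every such environment.
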